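\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NR}{$\mathcal{NR}$}
\newcommand{\Po}{\Pi^{\circ}}
\newcommand{\Ppo}{\Pi'^{\circ}}
\newcommand{\Hpo}{H'^{\circ}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nielsen coincidence numbers on infra-solvmanifolds]
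{An averaging formula for Nielsen coincidence numbers on infra-solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dekimpe and Van den Bussche expressed the Nielsen number of a self-map of an
infra-solvmanifold as an average of absolute values of determinants. For
coincidences, such formulas have been limited to special classes of manifolds,
or to pairs in which one map is a covering. We prove a formula for every pair
of maps between any two infra-solvmanifolds of equal dimension, orientable or
not. It consists of an average of the same kind and a correction term, defined
by Stiefel--Whitney classes, which vanishes in the orientable case. We also
determine the essential coincidence classes of two maps from an arbitrary
closed oriented manifold to an oriented infra-solvmanifold of the same
dimension.
\end{abstract}

\maketitle

\section{Introduction}

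Consider two maps $f,g:M\to M'$ between closed manifolds of the same dimension
$n\geq 1$, and their coincidence set
\[ \Coin(f,g)=\{x\in M\mid f(x)=g(x)\}. \]
Fixed point theory is the case where $M=M'$ and $g$ is the identity. If both
manifolds are oriented, the Lefschetz number $L(f,g)$ counts coincidences with
signs. Since signs can cancel, it says little about how many coincidences are
unavoidable. The Nielsen number $N(f,g)$, which is defined without any
orientability assumption, answers that question.

\begin{theorem}[Schirmer \cite{schirmer}, Dobre\'nko--Jezierski \cite{dj}]
Every pair homotopic to $(f,g)$ has at least $N(f,g)$ coincidences. If
$n\geq 3$, some such pair attains this bound.
\end{theorem}

Formulas for Nielsen numbers are rare. For a self-map $f$, the equality
$N(f)=|L(f)|$ was proved on nilmanifolds by D.~Anosov \cite{anosov} and on
\NR-solvmanifolds by E.~Keppelmann and C.~McCord \cite{km}. Averaging over a
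finite cover led to formulas on infra-nilmanifolds and on infra-solvmanifolds
of type (R) \cite{kll,ll}. K.~Dekimpe and I.~Van den Bussche \cite{dv} then
treated all infra-solvmanifolds. They proved that
\begin{equation}\label{old}
N(f)=\frac{1}{[\Pi:K]}\sum_{\bar\al\in\Pi/K}\ \prod_{i=0}^c
|\det(I-A_i(\al)F_i)|,
\end{equation}
where $K$ is a fully invariant \NR-subgroup of finite index in the fundamental
group $\Pi$, and where $A_i(\al)$ and $F_i$ are the integer matrices induced by
$\al$ and $f$ on the factors of a canonical filtration of $K$. Recently
S.~Tertooy \cite{tertooy} extended \eqref{old} to normal \NR-subgroups that are
invariant only under the given map, and proved that the Nielsen zeta function
of $f$ is rational.

Less is known for coincidences. McCord \cite{mc92,mc97} and P.~Wong \cite{wong}
compared $N(f,g)$ with the Lefschetz and Reidemeister numbers on orientable
solvmanifolds, and the behaviour of $N(f,g)$ under finite covers is studied in
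\cite{mc92,kl}. K.Y.~Ha, J.B.~Lee and P.~Penninckx \cite{hlp11,hlp12} found
determinant formulas for orientable infra-nilmanifolds and in the type (R)
setting. Outside that setting, the closest result is due to Dekimpe and
L.~De Weerdt \cite[Theorem 4.14]{ddw}, who compute $N(f,g)$ when $g$ is a
covering map onto a special type of \NR-solvmanifold. They note that no method
was known for general pairs of maps between solvmanifolds. One obstacle is that
the factors in the filtrations of the two fundamental groups may have different
ranks, so that the product in \eqref{old} has no meaning.

In this paper we compute $N(f,g)$ for all pairs of maps between all
infra-solvmanifolds of equal dimension. We replace the filtrations by a single
nilpotent Lie algebra for each fundamental group, taken from its algebraic
hull. The morphisms $\p,\psi:\Pi\to\Pi'$ induced by $f$ and $g$ give linear maps
$\p_*,\psi_*$ between these Lie algebras, and Theorem~\ref{main} states that
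\[
N(f,g)=\frac{1}{[\Pi':\Ppo]}\sum_{\bar\al\in\Pi'/\Ppo}
|\det(\psi_*-\Ad(\al)\p_*)|\ +\ \varepsilon(\p,\psi).
\]
Here $\Ppo$ is a canonical finite index subgroup of $\Pi'$, which depends
neither on $M$ nor on the maps. The term $\varepsilon(\p,\psi)$ counts the
Reidemeister classes for which a certain Stiefel--Whitney class is nonzero. It
vanishes if both manifolds are orientable or if $g$ is a covering, but it is
already needed for maps from the torus to the Klein bottle. Taking $g$ to be
the identity gives back \eqref{old}.

We then allow $M$ to be any closed oriented manifold, with $M'$ oriented, and
show that the Lefschetz numbers of finitely many lifts decide which coincidence
classes are essential (Theorem~\ref{any}). For a nilmanifold $M'$ this is a
theorem of D.~Gon\c{c}alves and Wong \cite{gw}.

Our proofs rest on the description of infra-solvmanifolds and their cohomology
by O.~Baues \cite{baues}. The representation of morphisms by affine maps is due
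to J.~Der\'e \cite{dere}. Algebraic hulls were applied to Lefschetz numbers of
self-maps by H.~Kasuya \cite{kas2}, who also gave a determinant formula for
$L(f,g)$ on solvmanifolds satisfying the Mostow condition \cite{kas1}.

\section{Infra-solvmanifolds}\label{infra}

Infra-solvmanifolds are assumed compact and connected. They are aspherical, and
their fundamental groups are exactly the torsion free polycyclic-by-finite
groups. This section describes the model for them that we will use.

\subsection{Algebraic hulls}

An algebraic group $G$ is a complex linear algebraic group defined over $\R$.
We write $G_\R$ for its real points and $G^\circ$ for its identity component.
Closures and density refer to the Zariski topology. In all our groups $G^\circ$
is solvable. The unipotent radical $V$ then consists of all unipotent elements
of $G$. Moreover, $G=V\rtimes R$ for a reductive subgroup $R$, called a Levi
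subgroup, $R^\circ$ is a torus, and every reductive subgroup of $G$ defined
over $\R$ is conjugate into $R$ by an element of $V_\R$; see
\cite[Section 2.1]{baues}.

For $\gamma\in\GL_m(\R)$ with unipotent part $\gamma_u$, put
$\ell(\gamma):=\log\gamma_u$. For a polycyclic-by-finite group
$\Gamma\leq\GL_m(\R)$, let $\vv_\Gamma$ be the real Lie algebra of the
unipotent radical of the closure $\overline\Gamma$.

\begin{lemma}\label{span}
If $\Gamma_1\lhd\Gamma$ and $\Gamma/\Gamma_1$ is abelian, then $\ell$ induces a
morphism $\Gamma/\Gamma_1\to\vv_\Gamma/\vv_{\Gamma_1}$ whose image spans.
Furthermore, $\ell(\Gamma)$ spans $\vv_\Gamma$, and $\dim\vv_\Gamma$ is at most
the Hirsch length of $\Gamma$.
\end{lemma}

\begin{proof}
The group $\overline\Gamma/\overline{\Gamma_1}$ is commutative. So
$a\mapsto\log a_u$ is a morphism of algebraic groups from it onto the vector
group $(\vv_\Gamma/\vv_{\Gamma_1})\otimes\C$. The image of $\Gamma$ is dense,
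which proves the first claim. Passing to a finite index subgroup does not
change $\vv_\Gamma$. The other claims therefore follow by induction along a
series with infinite cyclic factors in such a subgroup.
\end{proof}

\begin{theorem}[Baues {\cite[Theorems 1.2, 1.4, 1.8 and 2.2]{baues}}]\label{hull}
Let $\Pi$ be a torsion free polycyclic-by-finite group of Hirsch length $h$.
There is an algebraic group $H$, unique up to isomorphism, containing
$\Pi\leq H_\R$ as a dense subgroup, whose unipotent radical $U$ has dimension
$h$ and contains its own centraliser. Let $T$ be a Levi subgroup of $H$, let
$\uu$ be the Lie algebra of $U_\R$, and put $X:=H_\R/T_\R$.
\begin{enumerate}
\item The action of $\Pi$ on $X$ is free, properly discontinuous and cocompact,
and every infra-solvmanifold with fundamental group $\Pi$ is diffeomorphic to
$\Pi\backslash X$.
\item $H^*(\Pi\backslash X;\R)\cong H^*(\uu)^T$.
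\end{enumerate}
\end{theorem}

The group $H$ is the \emph{algebraic hull} of $\Pi$. We keep this notation, set
$M=\Pi\backslash X$, and use primes for the objects attached to a second group
$\Pi'$. The hull of a finite index subgroup of $\Pi$ is its closure in $H$, so
such a subgroup has the same $\uu$, $\ell$ and $X$.

The group $U_\R$ acts simply transitively on $X$. Let $o\in X$ be the base
point. We identify each tangent space $T_xX$ with $\uu$ through
$\xi\mapsto\frac{d}{dt}\big|_{0}e^{t\xi}x$. The derivative of $a\in H_\R$ at
any point of $X$ is then $\Ad(a)\in\GL(\uu)$.

\begin{definition}
We put $\Po:=\Pi\cap H^\circ$. This is a normal subgroup of finite index in
$\Pi$, and its hull $H^\circ$ is connected.
\end{definition}

\subsection{Filtrations and determinants}

Let $\Pi_0\geq\Pi_1\geq\dots\geq\Pi_{c+1}=1$ be normal subgroups of $\Pi$ with
$\Pi/\Pi_0$ finite and each $\Pi_i/\Pi_{i+1}$ free abelian. Such a filtration
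always exists. Let $A_i(\gamma)$ be the integer matrix by which $\gamma\in\Pi$
acts on $\Pi_i/\Pi_{i+1}$, and put $\lambda(\gamma):=\bigoplus_iA_i(\gamma)$.

\begin{lemma}\label{filt}
The spaces $\uu_i:=\vv_{\Pi_i}$ form an $H$-invariant flag in $\uu$, and $\ell$
induces $\Pi$-equivariant isomorphisms
$(\Pi_i/\Pi_{i+1})\otimes\R\to\uu_i/\uu_{i+1}$. Moreover:
\begin{enumerate}
\item $\det\Ad=\pm1$ on $H$, and $\det\Ad=1$ on $H^\circ$;
\item $\gamma\in\Po$ if and only if $\lambda(\gamma)$ lies in the identity
component of the closure of $\lambda(\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps are onto by Lemma~\ref{span}, and bijective because the ranks add up
to $\dim\uu$. Equivariance follows from
$\ell(\gamma\delta\gamma^{-1})=\Ad(\gamma)\ell(\delta)$. Since $\Pi$ is dense
and $\det A_i(\gamma)=\pm1$, the flag is $H$-invariant and (1) holds.

In particular, $\lambda$ extends to $H$. If $\lambda(a)=1$, then $\Ad(a)$ is
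unipotent, so the semisimple part of $a$ centralises $U$ and is therefore
trivial. Hence $\ker\lambda\subseteq U\subseteq H^\circ$, which gives (2).
\end{proof}

\begin{remark}\label{net}
If the eigenvalues of $\lambda(\gamma)$ generate a torsion free subgroup of
$\C^*$, then the closure of $\langle\lambda(\gamma)\rangle$ is connected, so
$\gamma\in\Po$. Hence $\Po$ contains the fully invariant subgroup constructed
in \cite[Lemma 4.7 and Theorem 4.8]{dv}.
\end{remark}

By Lemma~\ref{filt}(1), a basis of $\uu$ determines a $\Pi$-invariant volume
density on $X$. We call the basis \emph{normalised} if it gives $M$ volume $1$.
When $\dim\uu=\dim\uu'$, the determinant of a linear map $\uu\to\uu'$ is always
taken with respect to normalised bases. It is well defined up to a sign. If $M$
and $M'$ are oriented, we fix the sign by using positive bases, and write
$\omega$ and $\omega'$ for the corresponding volume forms.

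The next lemma gives normalised bases algebraically. It is only needed to
evaluate our formula, and is proved in the Appendix.

\begin{lemma}\label{volume}
Let $K=K_1\rhd\dots\rhd K_{h+1}=1$, where $K$ has finite index in $\Pi$ and
$K_i/K_{i+1}$ is infinite cyclic with generator $\gamma_iK_{i+1}$. Then
$\ell(\gamma_1),\dots,\ell(\gamma_h)$ is a basis of $\uu$ for which
$K\backslash X$ has volume $1$. Dividing one of its vectors by $[\Pi:K]$ thus
gives a normalised basis.
\end{lemma}

\subsection{The linearisation of a morphism}

A morphism $\Pi\to\Pi'$ need not extend to the hulls, but it does induce a map
of their unipotent radicals. The following is a form of Der\'e's theorem
\cite[Theorem 1.2]{dere}. We include a proof of the precise statement we need.

\begin{prop}\label{lin}
Let $\p:\Pi\to\Pi'$ be a morphism, and let $G_\p\leq H\times H'$ be the closure
of its graph.
\begin{enumerate}
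\item There is a unique linear map $\p_*:\uu\to\uu'$ with
$\p_*(\ell(\gamma))=\ell(\p(\gamma))$ for all $\gamma\in\Pi$. It is a morphism
of Lie algebras.
\item There is a smooth map $\tilde f:X\to X'$ with
$\tilde f(ax)=a'\tilde f(x)$ for all $(a,a')\in(G_\p)_\R$. In particular, for
$\gamma\in\Pi$ and $\xi\in\uu$,
\[ \tilde f(\gamma x)=\p(\gamma)\tilde f(x)\quad\text{and}\quad
\tilde f(e^\xi x)=e^{\p_*\xi}\tilde f(x). \]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{span}, the Lie algebra of the unipotent radical $V$ of $G_\p$ is
spanned by the pairs $(\ell(\gamma),\ell(\p(\gamma)))$, projects onto $\uu$,
and has dimension at most $\dim\uu$. So it is the graph of a Lie algebra
morphism. This proves (1).

The group $(G_\p)_\R$ acts on $X$ through the first factor, and already $V_\R$
is transitive. The stabiliser of $o$ is $R_\R$, where
$R=G_\p\cap(T\times H')$. As $R\cap V=1$, the group $R$ is reductive, and so is
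its projection to $H'$. Hence $R_\R$ fixes a point $y\in X'$, and
$\tilde f(ao):=a'y$ is well defined. It is smooth because
$\tilde f(e^\xi o)=e^{\p_*\xi}y$.
\end{proof}

We call $\p_*$ the \emph{linearisation} of $\p$, and we call $\tilde f$ and the
induced map $M\to M'$ \emph{affine}. The derivative of $\tilde f$ is $\p_*$ at
every point. Since $M'$ is aspherical, every map $M\to M'$ is homotopic to an
affine one. For $\al\in\Pi'$, let $\tau_\al$ be conjugation by $\al$. Then
$\al\tilde f$ is an affine map for $\tau_\al\p$, and
$(\tau_\al\p)_*=\Ad(\al)\p_*$.

\subsection{Invariant forms}\label{forms}

Suppose that $\Pi=\Po$. Then $T$ is a torus, and we can orient $M$. Let $\A$ be
the complex of $H_\R$-invariant forms on $X$. Since $T_\R$ is dense in $T$,
evaluation at $o$ identifies $\A$ with the subcomplex $(\bigwedge\uu^*)^T$ of
the Chevalley--Eilenberg complex.

Choose a basis $e_1,\dots,e_h$ of $\uu^*\otimes\C$ consisting of eigenvectors
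for $T$, with $e_1\wedge\dots\wedge e_h=\omega$. For $I\subseteq\{1,\dots,h\}$,
let $e_I$ be the corresponding monomial, and let $e_I^\vee$ be the
complementary monomial, signed so that $e_I\wedge e_I^\vee=\omega$. Write
$\Ad(t)^*e_I=\chi_I(t)e_I$ for $t\in T$. The $e_I$ with $\chi_I=1$ form a basis
of $\A\otimes\C$.

\begin{lemma}\label{cohom}
The pairing $(\eta,\zeta)\mapsto\int_M\eta\wedge\zeta$ on $\A$ is perfect, and
the inclusion of $\A$ in the de Rham complex of $M$ induces an isomorphism on
cohomology.
\end{lemma}

\begin{proof}
If $\chi_I=1$, then $e_I^\vee$ is invariant too, because $\omega$ is. These
$e_I^\vee$ form a dual basis, so the pairing is perfect. By Stokes' theorem it
induces a perfect pairing on $H^*(\A)$, which factors through $H^*(M;\R)$. Thus
$H^*(\A)\to H^*(M;\R)$ is injective. Since $H^*(\A)=H^*(\uu)^T$, the dimensions
agree by Theorem~\ref{hull}(2).
\end{proof}

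\section{Nielsen coincidence theory}\label{nielsen}

We recall the definitions, referring to \cite{dj,gs} for details. In this
section $f,g:M\to M'$ are maps between arbitrary closed connected smooth
manifolds, with covering groups $\Pi$ and $\Pi'$.

Fix lifts $\tilde f,\tilde g$ to the universal covers. They define morphisms
$\p,\psi:\Pi\to\Pi'$ by $\tilde f\gamma=\p(\gamma)\tilde f$ and
$\tilde g\gamma=\psi(\gamma)\tilde g$. The group $\Pi$ acts on the set $\Pi'$
by
\[ \gamma\cdot\al=\psi(\gamma)\,\al\,\p(\gamma)^{-1}. \]
The orbits $[\al]$ are the \emph{Reidemeister classes}, and $R(f,g)$ is their
number. Let $C_\al$ be the stabiliser of $\al$. The sets
$\tilde Z_\al:=\Coin(\al\tilde f,\tilde g)$ are pairwise disjoint and satisfy
$\gamma\tilde Z_\al=\tilde Z_{\gamma\cdot\al}$. Hence
\[ \Coin(f,g)=\bigsqcup_{[\al]}Z_\al,\qquad
Z_\al:=C_\al\backslash\tilde Z_\al. \]
The \emph{coincidence classes} $Z_\al$ are compact and open in $\Coin(f,g)$, so
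only finitely many are nonempty.

Now let $\dim M=\dim M'=n$, and orient the universal covers. A coincidence
point is \emph{regular} if $dg-df$ is invertible there. After a homotopy, all
coincidence points are regular, and each point of $\tilde Z_\al$ carries the
sign of $\det(d\tilde g-d(\al\tilde f))$. The class $[\al]$ is \emph{defective}
if there is a $\gamma\in C_\al$ such that exactly one of $\gamma$ and
$\psi(\gamma)$ reverses orientation.
\begin{itemize}
\item If $[\al]$ is not defective, the signs descend to $Z_\al$. Their sum is
the \emph{index}, and its absolute value is the \emph{semi-index} of $[\al]$.
\item If $[\al]$ is defective, its semi-index is $0$ or $1$ according to
whether $\#Z_\al$ is even or odd.
\end{itemize}
The semi-index is a homotopy invariant. A class is \emph{essential} if its
semi-index is nonzero, and $N(f,g)$ is the number of essential classes.

The map $g$ is \emph{orientation true} if, for all $\gamma\in\Pi$, the element
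$\psi(\gamma)$ preserves orientation exactly when $\gamma$ does. Coverings are
orientation true, as are all maps between orientable manifolds. If $f$ or $g$
is orientation true, no class is defective, since $\p(\gamma)$ and
$\psi(\gamma)$ are conjugate for $\gamma\in C_\al$.

If $M$ and $M'$ are oriented, define an endomorphism $\Theta_p$ of $H^p(M';\R)$
by
\begin{equation}\label{theta}
\int_{M'}\Theta_p(\eta)\wedge\zeta=\int_Mf^*\eta\wedge g^*\zeta
\end{equation}
for all $\zeta$ of degree $n-p$. The Lefschetz coincidence theorem says that
$L(f,g):=\sum_p(-1)^p\Tr\Theta_p$ is the sum of the indices of all classes.

\section{An averaging formula for coincidences}

Let $f,g:M\to M'$ be maps between infra-solvmanifolds, inducing
$\p,\psi:\Pi\to\Pi'$. We may and will assume that $\tilde f$ and $\tilde g$ are
affine. For $\beta\in H'$, put
\[ D(\beta):=\psi_*-\Ad(\beta)\p_* . \]
This is a map $\uu\otimes\C\to\uu'\otimes\C$, which we regard as a map
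$\uu\to\uu'$ when $\beta$ is real.

Let $G\leq H\times H'\times H'$ be the closure of
$\{(\gamma,\p(\gamma),\psi(\gamma))\mid\gamma\in\Pi\}$. An element
$b=(b_0,b_1,b_2)$ of $G$ acts on $H'$ by $b\cdot\beta=b_2\beta b_1^{-1}$, which
extends the action of $\Pi$ on $\Pi'$. The relations
$\p_*\Ad(b_0)=\Ad(b_1)\p_*$ and $\psi_*\Ad(b_0)=\Ad(b_2)\psi_*$ hold on $\Pi$,
hence on $G$. Therefore
\begin{equation}\label{equiv}
D(b\cdot\beta)=\Ad(b_2)\,D(\beta)\,\Ad(b_0)^{-1}.
\end{equation}
In particular, for $\al\in\Pi'$ the group $C_\al$ acts on
$W_\al:=\coker D(\al)$ through $\Ad\circ\psi$. This gives a flat real vector
bundle $E_\al$ over the classifying space of $C_\al$.

\begin{definition}
The class $[\al]$ is \emph{exceptional} if $k:=\dim W_\al>0$ and the
Stiefel--Whitney class $w_k(E_\al)\in H^k(C_\al;\Z/2)$ is nonzero. By
\eqref{equiv}, this does not depend on the representative $\al$. We write
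$\varepsilon(\p,\psi)$ for the number of exceptional classes.
\end{definition}

\begin{theorem}[Averaging formula]\label{main}
Let $f,g:M\to M'$ be maps between infra-solvmanifolds of the same dimension,
inducing $\p,\psi:\Pi\to\Pi'$. Then $\det(\psi_*-\Ad(\al)\p_*)$ depends only on
the coset $\al\Ppo$, and for every finite index subgroup $K'$ of $\Ppo$,
\[
N(f,g)=\frac{1}{[\Pi':K']}\sum_{\bar\al\in\Pi'/K'}
|\det(\psi_*-\Ad(\al)\p_*)|\ +\ \varepsilon(\p,\psi).
\]
Moreover:
\begin{enumerate}
\item A class $[\al]$ is essential if and only if it is exceptional or
$\det(\psi_*-\Ad(\al)\p_*)\neq0$. Its semi-index is then $1$.
\item If $f$ or $g$ is orientation true, then $\varepsilon(\p,\psi)=0$.
\item If $M$ and $M'$ are oriented, then $L(f,g)$ is the same average without
the absolute values.
\end{enumerate}
\end{theorem}

The proof has three ingredients, one in each of the next three subsections. In
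the first two, the dimensions of $M$ and $M'$ may differ unless stated
otherwise.

\subsection{Twisted conjugation in the hull}

We start with a standard fact on nilpotent groups.

\begin{lemma}\label{nil}
Let $P,Q:\mathfrak n\to\mathfrak n'$ be morphisms between Lie algebras of
nilpotent matrices, over $\R$ or $\C$. If $Q-P$ is onto, then every element of
$\exp\mathfrak n'$ has the form $e^{Q\xi}e^{-P\xi}$ with $\xi\in\mathfrak n$.
\end{lemma}

\begin{proof}
These elements form the orbit of $1$ under the unipotent linear action
$y\mapsto e^{Q\xi}ye^{-P\xi}$ of $\exp\mathfrak n$ on a space of matrices. The
orbit is closed by the Chevalley--Rosenlicht theorem \cite[Theorem 3.1.4]{cg}.
It is open in the connected group $\exp\mathfrak n'$, since the orbit map has
derivative $Q-P$.
\end{proof}

The next proposition takes the place of the matrix analysis in \cite{km,dv}.

\begin{prop}\label{trans}
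If $D(\al)$ is onto for some $\al\in\Pi'$, then $G^\circ$ acts transitively on
the component $\al\Hpo$.
\end{prop}

\begin{proof}
Replacing $\p$ by $\tau_\al\p$ conjugates the action by the translation
$\beta\mapsto\beta\al$. So we may assume that $\al=1$. By Lemma~\ref{span},
$G^\circ$ contains $(e^\xi,e^{\p_*\xi},e^{\psi_*\xi})$ for all
$\xi\in\uu\otimes\C$. By Lemma~\ref{nil}, the orbit $G^\circ\cdot1$ then
contains $U'$, and hence $b_2b_1^{-1}U'$ for every $b\in G^\circ$. Since
$\Hpo/U'$ is a torus,
\[ G^\circ\to\Hpo/U':\ b\mapsto b_2b_1^{-1}U' \]
is a morphism of algebraic groups. It remains to show that it is onto.

If it is not, there is a nontrivial character $\chi:\Hpo\to\C^*$ with
$\chi(b_1)=\chi(b_2)$ for all $b\in G^\circ$. The group $\chi(\Ppo)$ is finitely
generated and dense in $\C^*$, so it is infinite and maps onto $\Z$. We obtain
an epimorphism $\theta:\Ppo\to\Z$ such that $\theta\p=\theta\psi$ on the finite
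index subgroup
\[ \Gamma:=\{\gamma\in\Pi\mid(\gamma,\p(\gamma),\psi(\gamma))\in G^\circ\}. \]
The hull of $\Z$ is the additive group, so Proposition~\ref{lin} gives a
nonzero linear form $\theta_*:\uu'\to\R$ with $\theta_*\circ\ell=\theta$ on
$\Ppo$. For $\gamma\in\Gamma$,
\[ \theta_*\big(D(1)\ell(\gamma)\big)
=\theta(\psi(\gamma))-\theta(\p(\gamma))=0. \]
As $\ell(\Gamma)$ spans $\uu$, this contradicts the surjectivity of $D(1)$.
\end{proof}

\begin{cor}\label{const}
If $\dim M=\dim M'$, then $\det D$ is constant on every component of $H'$.
\end{cor}

\begin{proof}
If $\det D$ vanishes at all points of $\Pi'$ in a component, it vanishes on
that component by density. Otherwise the component is a $G^\circ$-orbit by
Proposition~\ref{trans}, and the claim follows from \eqref{equiv} and
Lemma~\ref{filt}(1).
\end{proof}

\subsection{Coincidence classes of affine maps}

\begin{lemma}\label{classes}
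Let $\al\in\Pi'$.
\begin{enumerate}
\item If $Z_\al\neq\emptyset$, then $\tilde Z_\al$ is a contractible
submanifold with tangent space $\ker D(\al)$ at every point. So $Z_\al$ is a
closed manifold and a classifying space for $C_\al$. Along $Z_\al$, the map
$dg-df$ has kernel $TZ_\al$ and cokernel $E_\al$.
\item If $Z_\al=\emptyset$, then the $C_\al$-module $W_\al$ has a trivial
one-dimensional composition factor. In particular, $D(\al)$ is not onto and
$[\al]$ is not exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\tilde f$ by $\al\tilde f$, we may assume that $\al=1$.

(1) Let $x\in\tilde Z_1$. By Proposition~\ref{lin}(2), and since $U'_\R$ acts
freely on $X'$, we have $e^\xi x\in\tilde Z_1$ if and only if
$\p_*\xi=\psi_*\xi$. Thus $\tilde Z_1=\exp(\ker D(1))x$ for each of its points
$x$. The remaining claims hold because $d\tilde g-d\tilde f=D(1)$ and because
$\psi(\gamma)$ has derivative $\Ad(\psi(\gamma))$.

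(2) Let $\overline C$ be the closure of the image of $C_1$ in $G$, so that
$b_1=b_2$ on $\overline C$. Let $R$ be the group of real points of a Levi
subgroup of $\overline C$. It acts on $X$ and $\uu$ through $b_0$, and on $X'$
and $\uu'$ through $b_1$. The two linear actions are completely reducible, and
$\tilde f,\tilde g,\p_*,\psi_*$ are all $R$-equivariant.

Being reductive, $R$ fixes some $x\in X$. Write
$\tilde f(x)=e^\upsilon\tilde g(x)$ with $\upsilon\in\uu'$. Both $\tilde f(x)$
and $\tilde g(x)$ are fixed by $R$, so $\upsilon\in(\uu')^R$. Suppose that
$W_1^R=0$. Then $D(1)$ maps $\uu^R$ onto $(\uu')^R$. Lemma~\ref{nil}, applied
to these subalgebras, gives $\xi\in\uu^R$ with
$e^{-\psi_*\xi}e^{\p_*\xi}=e^{-\upsilon}$. But then
\[ \tilde f(e^\xi x)=e^{\p_*\xi}e^\upsilon\tilde g(x)
=e^{\psi_*\xi}\tilde g(x)=\tilde g(e^\xi x), \]
whereas $Z_1$ is empty. Hence $W_1^R\neq0$.

By density, a composition series of the $C_1$-module $W_1$ is also one for
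$\overline C_\R$. The unipotent radical acts trivially on its factors, and $R$
fixes a nonzero vector in one of them. That factor is therefore trivial.
Finally, a flat bundle is isomorphic, as a vector bundle, to the sum of the
flat bundles given by its composition factors. So $E_1$ has a trivial line
bundle as a summand, and its top Stiefel--Whitney class vanishes.
\end{proof}

The following fact is well known; compare \cite{gh}.

\begin{lemma}\label{euler}
Suppose that $Z_\al\neq\emptyset$ and $W_\al\neq0$. On some connected
orientable finite cover of $Z_\al$, the pull-back of $E_\al$ is orientable and
its real Euler class is zero.
\end{lemma}

\begin{proof}
By the Lie--Kolchin theorem, a finite index subgroup of $C_\al$ acts
triangularly on $W_\al\otimes\C$. On the corresponding cover, $E_\al$ is a sum
of flat real line bundles and flat complex line bundles. The former become
trivial on a further finite cover, which we may take to be orientable. The
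latter have zero real first Chern class.
\end{proof}

We will use the following local model near a nonempty class $Z_\al$. Choose a
Riemannian metric on $M'$ and write $g(x)=\exp_{f(x)}\sigma(x)$, where $\sigma$
is a section of $f^*TM'$ over a tubular neighbourhood of $Z_\al$. Along $Z_\al$
we have $d\sigma=dg-df$, which is injective on the normal bundle by
Lemma~\ref{classes}(1). Identify $f^*TM'$ over the tube with the pull-back of
$\operatorname{im}(d\sigma)\oplus E_\al$. In a thin enough tube, every convex
combination of $\sigma$ and its linear part vanishes only on $Z_\al$. So, after
a homotopy of $g$ that leaves the coincidence set unchanged,
\begin{equation}\label{model}
\sigma(z,\nu)=(d\sigma_z(\nu),0)
\end{equation}
for $z\in Z_\al$ and small normal vectors $\nu$.

\begin{prop}\label{index}
Let $\dim M=\dim M'$. If $\det D(\al)\neq0$, then $Z_\al$ is a single regular
point. If $\det D(\al)=0$, then $[\al]$ has semi-index $1$ when it is
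exceptional and $0$ otherwise. Every exceptional class is defective.
\end{prop}

\begin{proof}
Lemma~\ref{classes} settles the cases $\det D(\al)\neq0$ and $Z_\al=\emptyset$.
In the remaining case, $Z_\al$ is a closed connected manifold of dimension
$k=\operatorname{rank}E_\al>0$. Choose a small section $s$ of $E_\al$
transverse to the zero section. Its number of zeros is congruent to
$\langle w_k(E_\al),[Z_\al]\rangle$ modulo $2$. Since $H^k(Z_\al;\Z/2)=\Z/2$,
this number is odd exactly when $[\al]$ is exceptional.

Deform \eqref{model} into $(d\sigma_z(\nu),\rho(|\nu|)s(z))$, where $\rho$ is a
cut-off function equal to $1$ near $0$. The class now consists of the zeros of
$s$, and these are regular coincidence points. This proves the claim about the
semi-index when $[\al]$ is defective.

Suppose that $[\al]$ is not defective. On the contractible manifold
$\tilde Z_\al$, the signs of the new coincidence points agree with their signs
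as zeros of $s$, up to one common factor $\pm1$. Hence the index of $[\al]$,
multiplied by the degree of the cover in Lemma~\ref{euler}, is up to sign the
Euler number of $E_\al$ on that cover. So the index is $0$. In particular, $s$
has an even number of zeros, and $[\al]$ is not exceptional.
\end{proof}

\subsection{The Lefschetz number when the hull is connected}

As in \cite{kas1}, we compute the Lefschetz number by applying the Hopf trace
formula to a finite-dimensional complex.

\begin{prop}\label{lef}
Let $M$ and $M'$ be oriented and of the same dimension, and suppose that
$\Pi'=\Ppo$. Then $L(f,g)=\det(\psi_*-\p_*)$.
\end{prop}

\begin{proof}
We apply the notation of Subsection~\ref{forms} to $M'$. By Lemma~\ref{cohom},
formula \eqref{theta} with $\eta,\zeta\in\A$ defines an endomorphism of $\A$.
It commutes with $d$ by Stokes' theorem, and it induces the maps $\Theta_p$ on
cohomology. Computing its traces in the basis $\{e_I\mid\chi_I=1\}$, we get
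from the Hopf trace formula that
\begin{equation}\label{integral}
L(f,g)=\int_M\ \sum_{\chi_I=1}(-1)^{|I|}f^*e_I\wedge g^*e_I^\vee.
\end{equation}

Fix $x\in X$, and write $\tilde f(x)=uo'$ and $\tilde g(x)=vo'$ with
$u,v\in U'_\R$. Put $P=\Ad(u)^{-1}\p_*$ and $Q=\Ad(v)^{-1}\psi_*$. The
pull-backs of an invariant form $\eta$ under $\tilde f$ and $\tilde g$ take the
values $P^*\eta$ and $Q^*\eta$ at $x$. For $t\in T'$ we have
\[ Q-\Ad(t)P=\Ad(v)^{-1}D(vtu^{-1}), \]
and this map has determinant $\det D(1)$ by Corollary~\ref{const}. Pulling back
$\omega'=e_1\wedge\dots\wedge e_n$ and expanding the product gives
\[ \det D(1)\,\omega=(Q-\Ad(t)P)^*\omega'
=\sum_I(-1)^{|I|}\chi_I(t)\,P^*e_I\wedge Q^*e_I^\vee . \]
The left side does not depend on $t$. Since distinct characters of $T'$ are
linearly independent, it equals the sum of the terms with $\chi_I=1$. So the
integrand in \eqref{integral} is $\det D(1)\,\omega$ at every point, and
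$\int_M\omega=1$.
\end{proof}

\subsection{Proof of the averaging formula}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{const}, $\det D(\al)$ depends only on $\al\Ppo$. We may
therefore take $K'=\Ppo$. Statements (1) and (2) follow from
Proposition~\ref{index}. That proposition also shows that
\[ N(f,g)=r+\varepsilon(\p,\psi), \]
where $r$ is the number of regular coincidence points of the affine pair
$(f,g)$.

Put $K:=\Po\cap\p^{-1}(K')\cap\psi^{-1}(K')$. The manifolds $S=K\backslash X$
and $S'=K'\backslash X'$ inherit orientations from $X$ and $X'$, and the maps
$\al\tilde f$ and $\tilde g$ induce affine maps
$\bar\al\bar f,\bar g:S\to S'$. The normalised volume forms of $S$ and $S'$ are
those of $\Pi$ and $\Pi'$ divided by $[\Pi:K]$ and $[\Pi':K']$. So
Proposition~\ref{lef} gives
\[ L(\bar\al\bar f,\bar g)=\frac{[\Pi:K]}{[\Pi':K']}\det D(\al). \]

The preimage of $\Coin(f,g)$ in $S$ is the disjoint union of the sets
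$\Coin(\bar\al\bar f,\bar g)$ with $\bar\al\in\Pi'/K'$. At a point of
$\Coin(\bar\al\bar f,\bar g)$, the difference of the two derivatives is
$D(\beta)$ for some $\beta\in K'\al$, and $\det D(\beta)=\det D(\al)$. If this
number is zero, the set contains no regular point. Otherwise all its points are
regular and have the same sign. In both cases it contains exactly
$|L(\bar\al\bar f,\bar g)|$ regular points. Hence
\[ [\Pi:K]\,r=\sum_{\bar\al\in\Pi'/K'}|L(\bar\al\bar f,\bar g)|
=\frac{[\Pi:K]}{[\Pi':K']}\sum_{\bar\al\in\Pi'/K'}|\det D(\al)|, \]
which proves the formula. If $M$ and $M'$ are oriented, the classes with
$\det D(\al)=0$ have index $0$, and the same count with signs proves (3).
\end{proof}

\section{Self-maps and examples}

We first explain how the results \cite[Theorem 4.11 and Corollary 4.13]{dv} fit
into Theorem~\ref{main}. The former is the case $g=\mathrm{id}$, $K=K'$ of the
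following statement; compare also \cite{mc92,kl}.

\begin{cor}\label{lifts}
In the situation of Theorem~\ref{main}, let $f$ or $g$ be orientation true. Let
$K\lhd\Pi$ and $K'\lhd\Pi'$ be any normal subgroups of finite index with
$\p(K),\psi(K)\subseteq K'$, and let
$\bar f,\bar g:K\backslash X\to K'\backslash X'$ be the induced lifts. Then
\[ N(f,g)=\frac1{[\Pi:K]}\sum_{\bar\al\in\Pi'/K'}N(\bar\al\bar f,\bar g). \]
\end{cor}

\begin{proof}
A lift of an orientation true map is orientation true. By Theorem~\ref{main},
$N(\bar\al\bar f,\bar g)$ is thus $[\Pi:K]/[\Pi':K']$ times the mean of
$|\det D|$ over the cosets of $K'\cap\Ppo$ in $K'\al$. Now sum over $\bar\al$
and apply Theorem~\ref{main} to $(f,g)$.
\end{proof}

Next, let $g=\mathrm{id}$, so that $\psi_*=I$ and $\varepsilon(\p,\psi)=0$. If
the filtration in Lemma~\ref{filt} is $\p$-invariant, then $\p_*$ preserves the
flag $(\uu_i)$ and acts on $\uu_i/\uu_{i+1}$ by the matrix $F_i$ of $\p$ on
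$\Pi_i/\Pi_{i+1}$. Therefore
\[ \det(I-\Ad(\al)\p_*)=\prod_{i=0}^c\det(I-A_i(\al)F_i). \]
By Remark~\ref{net}, Theorem~\ref{main} now gives \eqref{old} for the subgroup
$K$ constructed in \cite{dv}. For any other fully invariant \NR-subgroup,
\eqref{old} follows from Corollary~\ref{lifts} and the product formula of
\cite{km}, as in \cite{dv}.

In our first example the two filtrations do not match, and neither map is a
covering.

\begin{example}
Let $B\in\GL_m(\Z)$ be arbitrary, and let
$\Pi'=\Z^{m+1}\rtimes\langle t\rangle$, where $t$ acts on the basis
$y_1,\dots,y_{m+1}$ by the matrix $(-1)\oplus B$. This family includes the group
of \cite[Example 4.14]{dv}. Let $M$ be the torus whose fundamental group has
basis $x_0,\dots,x_{m+1}$. For $p,q\in\Z$ and $j\geq2$, define
\begin{align*}
\p(x_0)&=t^2,&\p(x_1)&=y_1^p,&\p(x_j)&=1,\\
\psi(x_0)&=1,&\psi(x_1)&=y_1^q,&\psi(x_j)&=y_j.
\end{align*}
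Both maps are orientation true. By Lemma~\ref{filt}(2),
$\Ppo=\Z^{m+1}\rtimes\langle t^d\rangle$ for some even $d>0$. In the normalised
bases $\ell(x_0),\dots,\ell(x_{m+1})$ and
$\ell(t),\ell(y_1),\dots,\ell(y_{m+1})$, the map $D(t^i)$ is diagonal, with
entries $-2,\ q-(-1)^ip,\ 1,\dots,1$. Hence
\[ N(f,g)=\frac1d\sum_{i=0}^{d-1}2\,|q-(-1)^ip|=|q-p|+|q+p|. \]
\end{example}

The correction term cannot be omitted.

\begin{example}
Let $\Pi=\Z^2$ and let $\Pi'=\langle z,t\mid tzt^{-1}=z^{-1}\rangle$ be the
Klein bottle group. Put $\p(i,j)=t^i$ and $\psi(i,j)=t^j$. The Reidemeister
classes are the $[z^m]$ with $m\geq0$. Since $\p_*$ and $\psi_*$ have image
$\R\ell(t)$, which is fixed by $\Ad$, all determinants vanish. Each $W_{z^m}$
is the line spanned by $\ell(z)$, on which $t$ acts by $-1$. For $m>0$, the
group $C_{z^m}=\langle(2,2)\rangle$ acts trivially on this line. For $m=0$, the
stabiliser is $\langle(1,1)\rangle$ and the flat bundle is the M\"obius band.
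So $N(f,g)=\varepsilon(\p,\psi)=1$. Geometrically, this is the unavoidable
intersection point of two homotopic one-sided curves.
\end{example}

The last example compares $\Po$ with \NR-subgroups. Recall from \cite{km,dv}
that the \NR-property excludes nontrivial roots of unity as eigenvalues of the
matrices $A_i(\gamma)$.

\begin{example}\label{nr}
Let $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let
$\Pi=\Z^2\rtimes\Z^2$, where the generators $t$ and $s$ of the second factor
act by $A$ and $-I$. In an eigenbasis of $A$, the closure of $\{\pm A^i\}$
consists of the diagonal matrices of determinant $\pm1$. So
$\Po=\Z^2\rtimes\langle t^2,s\rangle$, which is not an \NR-group.

Since $JA=-A^{-1}J$, there is an endomorphism $\p$ that acts as $J$ on the
first factor and satisfies $\p(t)=t^{-1}s$ and $\p(s)=s^{-1}$. As
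$\Tr(A^iJ)=0$,
\[ \det(I-\Ad(t^is^j)\p_*)=4\det(I-(-1)^jA^iJ)=4(1+(-1)^i). \]
Hence $N(f)=4$. The summand is not constant on the cosets of the normal
\NR-subgroup $\Z^2\rtimes\langle t,s^2\rangle$, and averaging over its coset
representatives $1$ and $s$ would give $8$. So an arbitrary non-invariant
\NR-subgroup cannot be used in the averaging formula, a point left open in
\cite[Section 5]{dv}. The failure of the underlying lemma for \NR-groups was
already known; see \cite[Section 3.2]{ddw}, which refers to the thesis of Van
den Bussche.
\end{example}

\section{Maps from an arbitrary manifold}

In this section only the target is required to be an infra-solvmanifold. Let
$Y$ be a closed connected oriented smooth $n$-manifold, let
$M'=\Pi'\backslash X'$ be an oriented infra-solvmanifold of dimension $n$, and
let $f,g:Y\to M'$ induce $\p,\psi:\pi_1(Y)\to\Pi'$. Let $\bar Y$ be the finite
cover of $Y$ with group $\p^{-1}(\Ppo)\cap\psi^{-1}(\Ppo)$. For
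$\bar\al\in\Pi'/\Ppo$, the lifts $\al\tilde f$ and $\tilde g$ induce maps
$\bar\al\bar f,\bar g:\bar Y\to\Ppo\backslash X'$.

\begin{theorem}\label{any}
The index of the class $[\al]$ of $(f,g)$ is positive, zero or negative exactly
when $L(\bar\al\bar f,\bar g)$ is. Hence
\[ N(f,g)=\#\{[\al]\mid L(\bar\al\bar f,\bar g)\neq0\}. \]
In particular, if $\Pi'=\Ppo$, then $N(f,g)=R(f,g)$ when $L(f,g)\neq0$, and
$N(f,g)=0$ when $L(f,g)=0$.
\end{theorem}

The last statement applies to nilmanifolds, where it is the result of
\cite{gw}. It also applies to the solvmanifold whose group is the group $\Po$
of Example~\ref{nr}, and to a finite cover of every infra-solvmanifold.

\begin{proof}
\textbf{Step 1.} Reduction to a pair of affine maps.

The index of $[\al]$ is a signed count of $C_\al\backslash\tilde Z_\al$.
Passing to finite covers of $Y$ and $M'$ to which $\al\tilde f$ and $\tilde g$
descend replaces $C_\al$ by a subgroup of finite index. This multiplies the
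index by a positive integer. Since a Lefschetz number is a sum of indices, it
suffices to prove the following: \emph{if $\Pi'=\Ppo$, then the indices are all
positive, all zero or all negative.}

Let $\Pi$ be the image of $(\p,\psi):\pi_1(Y)\to\Pi'\times\Pi'$. This group is
torsion free and polycyclic-by-finite, and after passing to a finite cover of
$Y$ we may assume that $\Pi=\Po$. Orient $M=\Pi\backslash X$, whose dimension
$h$ may differ from $n$. Let $q:Y\to M$ induce the epimorphism
$\pi_1(Y)\to\Pi$, and let $f_1,g_1:M\to M'$ be affine maps inducing the two
projections. As $M'$ is aspherical, we may assume that $f=f_1q$ and $g=g_1q$.

From now on, $D$, $G$, $C_\al$, $Z_\al$ and $E_\al$ refer to $(f_1,g_1)$. Since
$q$ is onto on fundamental groups, the coincidence class of $(f,g)$ belonging
to $[\al]$ is $q^{-1}(Z_\al)$. Pull back the Thom class of the diagonal of
$M'\times M'$ by $(f_1,g_1)$, and let $\vartheta_\al\in H^n(M;\R)$ be the part
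supported near $Z_\al$. By naturality, the index of $[\al]$ is
$\langle q^*\vartheta_\al,[Y]\rangle$. We will show that the $\vartheta_\al$
are positive multiples of one another.

\medskip\noindent
\textbf{Step 2.} The case where no $D(\al)$ with $\al\in\Pi'$ is onto.

If $Z_\al$ is empty, then $\vartheta_\al=0$. Otherwise, \eqref{model} shows
that $\vartheta_\al$ comes from the product of the Thom class of the normal
bundle of $Z_\al$ and the Euler class of $E_\al$, both with twisted real
coefficients. Pull-back to a finite cover is injective on cohomology with such
coefficients, so this Euler class vanishes by Lemma~\ref{euler}. Thus all
$\vartheta_\al$ are zero.

\medskip\noindent
\textbf{Step 3.} The case where some $D(\al)$ with $\al\in\Pi'$ is onto.

By Proposition~\ref{trans}, $G^\circ$ is transitive on $H'$. So $D(\beta)$ is
onto for all $\beta\in H'$, by \eqref{equiv}. Put $k=h-n$, and define
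$\kappa(\beta)\in\bigwedge^k\uu\otimes\C$ by
\[ \eta\wedge D(\beta)^*\omega'=\eta(\kappa(\beta))\,\omega
\quad\text{for all }\eta\in{\textstyle\bigwedge^k}\uu^*. \]
Then $\kappa(\beta)$ spans $\bigwedge^k\ker D(\beta)$. As $H$ and $H'$ are
connected, \eqref{equiv} and Lemma~\ref{filt}(1) give
\begin{equation}\label{kappa}
\kappa(b\cdot\beta)=\Ad(b_0)\kappa(\beta)\quad\text{for all }b\in G.
\end{equation}

By Lemma~\ref{classes}, every $Z_\al$ is a nonempty closed $k$-manifold, along
which $(f_1,g_1)$ is transverse to the diagonal. The $k$-vector $\kappa(\al)$
is $C_\al$-invariant by \eqref{kappa}, so it gives $Z_\al$ an orientation and a
volume $v_\al>0$. With this orientation, $\vartheta_\al$ is Poincar\'e dual to
$[Z_\al]$, up to a sign depending only on $k$ and $n$.

Let $\eta$ be a closed $H_\R$-invariant $k$-form on $X$, viewed as a
$T$-invariant cocycle on $\uu$. The space $\ker D(1)$ is the equaliser of two
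Lie algebra morphisms. So it is a nilpotent, hence unimodular, subalgebra, and
$\kappa(1)$ is a Chevalley--Eilenberg cycle. Since $U$ acts trivially on the
homology of $\uu\otimes\C$ and $H=TU$, it follows that
\[ \eta(\Ad(a)\kappa(1))=\eta(\kappa(1))\quad\text{for all }a\in H. \]
At a point $uo$ of $\tilde Z_\al$ with $u\in U_\R$, the value of the form
$\eta$ on $\kappa(\al)$ is $\eta(\Ad(u)^{-1}\kappa(\al))$. Writing
$\al=b\cdot1$ and using \eqref{kappa}, we see that this value is
$\eta(\kappa(1))$. Therefore
\[ \int_{Z_\al}\eta=v_\al\,\eta(\kappa(1)). \]
By Lemma~\ref{cohom}, the class $v_\al^{-1}[Z_\al]\in H_k(M;\R)$ is independent
of $\al$. The same is then true of $v_\al^{-1}\vartheta_\al$.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{volume}]
By Lemma~\ref{span}, $\ell(\gamma_i)$ spans $\vv_{K_i}/\vv_{K_{i+1}}$. Since
$\dim\uu=h$, the vectors $\ell(\gamma_i),\dots,\ell(\gamma_h)$ form a basis of
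$\vv_{K_i}$. Let $G_i$ be the group of real points of the closure of $K_i$, and
let $U_i=\exp\vv_{K_i}$. We prove the following by descending induction on $i$:
if $O\subseteq X$ is a $K_i$-invariant orbit of $U_i$, then $K_i\backslash O$
has volume $1$ with respect to this basis. For $i=h+1$ the orbit is a point,
and $i=1$ gives the lemma.

Under $X\cong U_\R$, the orbit $O$ is a coset of $U_i$. It is therefore Zariski
closed, and so it is invariant under $G_i$. As $U_{i+1}$ is normal in $G_i$,
the group $G_i$ acts on the line $U_{i+1}\backslash O$. The group
$U_i/U_{i+1}\cong\R$ acts simply transitively on this line, and
$[G_i,U_i]\subseteq G_{i+1}\cap U_i=U_{i+1}$. Hence $G_i$ acts by translations.
The resulting morphism $G_i\to\R$ is algebraic, so it kills semisimple
elements. Thus each $\gamma\in K_i$ acts on the line as $e^{\ell(\gamma)}$ does:
$K_{i+1}$ acts trivially, and $\gamma_i$ is a translation of length $1$.

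It follows that $K_i\backslash O$ fibres over a circle of length $1$. The
fibres have the form $K_{i+1}\backslash O'$, where $O'$ is a
$K_{i+1}$-invariant orbit of $U_{i+1}$. They have volume $1$ by induction, and
Fubini's theorem finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anosov} D.V.~Anosov, \emph{The Nielsen numbers of maps of
nil-manifolds}, Uspekhi Mat. Nauk \textbf{40} (1985), no.~4, 133--134.

\bibitem{baues} O.~Baues, \emph{Infra-solvmanifolds and rigidity of subgroups
in solvable linear algebraic groups}, Topology \textbf{43} (2004), 903--924.
Numbering as in arXiv:math/0401259.

\bibitem{cg} L.J.~Corwin and F.P.~Greenleaf, \emph{Representations of nilpotent
Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{ddw} K.~Dekimpe and L.~De Weerdt, \emph{Nielsen numbers of $n$-valued
maps on infra-solvmanifolds}, arXiv:2506.13438.

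\bibitem{dv} K.~Dekimpe and I.~Van den Bussche, \emph{An averaging formula for
Nielsen numbers on infra-solvmanifolds}, arXiv:2008.09432.

\bibitem{dere} J.~Der\'e, \emph{NIL-affine crystallographic actions of
virtually polycyclic groups}, arXiv:1810.11290.

\bibitem{dj} R.~Dobre\'nko and J.~Jezierski, \emph{The coincidence Nielsen
number on nonorientable manifolds}, Rocky Mountain J. Math. \textbf{23} (1993),
67--85.

\bibitem{gh} W.M.~Goldman and M.W.~Hirsch, \emph{Flat bundles with solvable
holonomy}, Proc. Amer. Math. Soc. \textbf{82} (1981), 491--494.

\bibitem{gs} D.L.~Gon\c{c}alves and P.C.~Staecker, \emph{Axioms for the
coincidence index of maps between manifolds of the same dimension}, Topology
Appl. \textbf{159} (2012), 3760--3776.

\bibitem{gw} D.L.~Gon\c{c}alves and P.~Wong, \emph{Nilmanifolds are Jiang-type
spaces for coincidences}, Forum Math. \textbf{13} (2001), 133--141.

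\bibitem{hlp11} K.Y.~Ha, J.B.~Lee and P.~Penninckx, \emph{Anosov theorem for
coincidences on special solvmanifolds of type (R)}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 2239--2248.

\bibitem{hlp12} K.Y.~Ha, J.B.~Lee and P.~Penninckx, \emph{Formulas for the
Reidemeister, Lefschetz and Nielsen coincidence number of maps between
infra-nilmanifolds}, Fixed Point Theory Appl. (2012), 2012:39.

\bibitem{kas1} H.~Kasuya, \emph{Lefschetz coincidence numbers of solvmanifolds
with Mostow conditions}, arXiv:1403.7678.

\bibitem{kas2} H.~Kasuya, \emph{Twisted Lefschetz numbers of
infra-solvmanifolds and algebraic groups}, arXiv:1404.7690.

\bibitem{km} E.C.~Keppelmann and C.K.~McCord, \emph{The Anosov theorem for
exponential solvmanifolds}, Pacific J. Math. \textbf{170} (1995), 143--159.

\bibitem{kl} S.W.~Kim and J.B.~Lee, \emph{Averaging formula for Nielsen
coincidence numbers}, Nagoya Math. J. \textbf{186} (2007), 69--93.

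\bibitem{kll} S.W.~Kim, J.B.~Lee and K.B.~Lee, \emph{Averaging formula for
Nielsen numbers}, Nagoya Math. J. \textbf{178} (2005), 37--53.

\bibitem{ll} J.B.~Lee and K.B.~Lee, \emph{Averaging formula for Nielsen numbers
of maps on infra-solvmanifolds of type (R)}, Nagoya Math. J. \textbf{196}
(2009), 117--134.

\bibitem{mc92} C.K.~McCord, \emph{Estimating Nielsen numbers on
infrasolvmanifolds}, Pacific J. Math. \textbf{154} (1992), 345--368.

\bibitem{mc97} C.K.~McCord, \emph{Lefschetz and Nielsen coincidence numbers on
nilmanifolds and solvmanifolds II}, Topology Appl. \textbf{75} (1997), 81--92.

\bibitem{schirmer} H.~Schirmer, \emph{Mindestzahlen von Koinzidenzpunkten},
J. Reine Angew. Math. \textbf{194} (1955), 21--39.

\bibitem{tertooy} S.~Tertooy, \emph{Taming Reidemeister zeta functions on
virtually polycyclic groups}, arXiv:2609.24935.

\bibitem{wong} P.~Wong, \emph{Reidemeister number, Hirsch rank, coincidences on
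polycyclic groups and solvmanifolds}, J. Reine Angew. Math. \textbf{524}
(2000), 185--204.

\end{thebibliography}

\end{document}
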